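# Dynamical Mean Field Theory for Perovskites with Intersite Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hubbard Hamiltonian for transition metal 3d and oxygen 2p states on the $D$-dimensional perovskite lattice, including the repulsion $U_{pd}$ between the two. We prove that the single scaling $t\propto D^{-1/2}$ then has a nontrivial limit $D\to\infty$, with no change of the lattice and no selective treatment of hopping processes. The ground state energy is given exactly by an impurity problem with two dynamical mean fields: a hybridization dressed by the core hole function of the neighbors, and a Poisson bath of oxygen holes. For $U_{pd}=\infty$ we obtain the energy in closed form and find a continuous charge transfer transition. The 3d spectrum is a ladder of lines which merges into a continuum of finite width at the transition.

## I. Introduction

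Many transition metal (TM) oxides are charge transfer insulators [1], in which the oxygen states take part in the lowest excitations. Their standard model [2] contains the repulsion $U_{pd}$ between neighboring TM and oxygen holes. In La$_2$CuO$_4$ it is about as large as the TM–O hopping [3].

For one band, dynamical mean field theory is derived from the limit of large dimensions [4]. Intersite interactions reduce there to their Hartree value [5], unless they are rescaled so as to produce a Gaussian bath [6].

The perovskite lattice is harder, because an oxygen site has two neighbors in every dimension. Valentí and Gros [7] found that $t\propto D^{-1/2}$ leaves decoupled TM–O units, and Georges, Kotliar and Krauth [8] changed the lattice. Lombardo, Schmalian, Avignon and Bennemann [9] kept the local geometry and scaled two classes of fourth order processes differently. They solved the resulting equations approximately and remarked that $U_{pd}$ should stay dynamical for large $D$, but did not include it. Later work regarded a nontrivial uniform scaling as impossible and used the theory as an approximation [10]. The repulsion $U_{pd}$ has been added at Hartree level [11] or within GW and extended mean field schemes [12]. Rigorous work has treated the large coordination limit for bosons [13] and the solvability of the iterated perturbation theory [14]. We know of no exact large $D$ theory of the perovskite Hamiltonian with $U_{pd}$.

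In this paper we give one. Section II states the limit for finite $U_{pd}$. Section III solves the case $U_{pd}=\infty$ for the energy and the spectrum. The proofs are given in the appendices.

## II. Theory

### A. Scaling for large $D$

The TM sites $i$ form the torus $\Lambda=(\mathbb Z/L\mathbb Z)^D$ with $L\ge4$, $N=L^D$ sites and coordination number $z=2D$. One oxygen sits on every bond $l=\{i,j\}$. In hole notation,

$$
\begin{aligned}
H={}&\sum_i(\varepsilon_dn_i+Un_{i\uparrow}n_{i\downarrow})+\sum_l(\varepsilon_pn_l+U_pn_{l\uparrow}n_{l\downarrow})+V\sum_{l=\{i,j\}}n_l(n_i+n_j)\\
&-\frac{\tau}{\sqrt z}\sum_{l,\,i\in l,\,\sigma}g_{il}\,(d^\dagger_{i\sigma}p_{l\sigma}+{\rm H.c.}).
\end{aligned}\tag{1}
$$

Here $g_{il}=\pm1$, $V\equiv U_{pd}$, $\Delta=\varepsilon_p-\varepsilon_d$, and $\tau>0$ equals $2t^*$ of Ref. [9]. The repulsions are nonnegative. None of these parameters depends on $D$.

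The reason for leaving $V$ unscaled is as follows. Each oxygen is occupied with probability of order $1/z$, so a TM site is surrounded by a fluctuating number of holes of order one. Transfer of a hole from $i$ to $j$ is suppressed, as in Ref. [7]. But a hole which visits the bond $\{i,j\}$ and returns to $i$ has acted on $j$ with the full strength $V$. These visits keep the cells coupled.

### B. Effective impurity model

We describe a TM site by a path $\gamma$ in imaginary time $[0,\beta]$, as in the segment picture [15]. For each spin, $\gamma$ specifies whether the site owns a hole. If it does, $\gamma$ also lists finitely many disjoint intervals $I=[s,s']\subset(0,\beta)$, the *excursions*, during which this hole is on an oxygen. Let $n_\sigma(s)$ be the resulting TM occupation and $n=n_\uparrow+n_\downarrow$. Define

$$
\chi_I(\gamma)=e^{-V\int_In(s)ds},\qquad
w(d\gamma)=e^{-\int_0^\beta(\varepsilon_dn+Un_\uparrow n_\downarrow)ds}\prod_{I\in\gamma}\tau^2e^{-\varepsilon_p|I|}\chi_I(\gamma)\,dI,\tag{2}
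$$

with $dI=ds\,ds'$. For probability measures $\nu_i$ on paths, one for each site, put ${\rm Ent}(\nu|w)=\int\ln(d\nu/dw)\,d\nu$ and

$$
K_i(I)=\frac1z\sum_{j\sim i}\langle\chi_I\rangle_{\nu_j},\qquad
\mathcal F[\nu]=\sum_i\Big[-{\rm Ent}(\nu_i|w)+\Big\langle\sum_{I\in\gamma}\ln K_i(I)\Big\rangle_{\nu_i}\Big].\tag{3}
$$

Finally, let $\Phi_\beta(\Lambda)=\sup_\nu\mathcal F[\nu]/(\beta N)$.

**Theorem 1.** *Let $U,U_p,V$ be finite. Measure $\varepsilon_d$ and $\varepsilon_p$ from the chemical potential, and assume*

$$
\varepsilon_p>0,\qquad\varepsilon_p(\varepsilon_p+V)\ge\tau^2/(2+\sqrt2)^2.\tag{4}
$$

*Let $E$ be the lowest eigenvalue of $H$ in Fock space. Then for all $\beta>0$ and all $L$,*

$$
|E/N+\Phi_\beta(\Lambda)|\le C/\beta+\delta_\beta(D),
$$

*where $C$ depends only on the couplings and $\delta_\beta(D)\to0$ as $D\to\infty$. Moreover,*

$$
\lim_{D\to\infty}\lim_{L\to\infty}\frac EN=-\lim_{\beta\to\infty}\ \sup_{D,L}\Phi_\beta(\Lambda).\tag{5}
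$$

*The supremum of $\mathcal F$ is attained. Every maximizer solves*

$$
\nu_i(d\gamma)\propto w(d\gamma)\prod_{I\in\gamma}K_i(I)\;e^{\int R_i(I)\chi_I(\gamma)\,dI},\qquad
R_i(I)=\frac1z\sum_{j\sim i}\frac{m_j(I)}{K_j(I)},\tag{6}
$$

*where $m_j(I)\,dI$ is the mean number of excursions in $dI$ under $\nu_j$.*

Here $\beta$ is a projection time, and the theorem concerns zero temperature. The supremum includes periodic ordered patterns. For a homogeneous solution, Eqs. (3) and (6) close on one site:

$$
K=\langle\chi\rangle_\nu,\qquad R=m/K.
$$

The impurity has the hybridization $\tau^2e^{-\varepsilon_p|I|}K(I)$. The factor $K$ is the core hole function of the x-ray edge problem [16], evaluated self-consistently on the neighbors. Up to a constant, the exponential in Eq. (6) is the average of $\prod\chi_I$ over a Poisson process of intervals with intensity $R$. This process describes holes sent by the neighbors. For $V=0$ we have $K=1$ and recover the decoupled units of Ref. [7].

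Condition (4) is mild. For the parameters of Ref. [9] ($V=0$, $\tau=2$ eV) it requires $\varepsilon_p\ge0.59$ eV. Table I of that paper places the singlet level 1.56 eV below the oxygen level, so both electron and hole doping are covered.

## III. Results

We now set $V=\infty$. This means that we keep only configurations in which no occupied oxygen is adjacent to an occupied TM site. In this section the TM sites may form any sequence of triangle-free $z$-regular graphs with $z\to\infty$, in particular the hypercubic lattices.

Let $v_i$ and $h_i$ project on an empty and on a singly occupied TM site, and put $X=\sum_iv_i$. A bar denotes the average over neighbors, as in $\bar v_i=z^{-1}\sum_{j\sim i}v_j$.

**Theorem 2.** *Let $V=\infty$ and $U\ge\Delta$. Let $E$ be the ground state energy for $\mathcal N\ge N$ holes, where $\mathcal N/N\to n<\infty$. Then*

$$
\frac EN\to n\varepsilon_p-\Delta+e_*(\Delta),\qquad e_*(\Delta)=\min_{0\le x\le1}\Big[\Delta x-\sqrt2\,\tau x\sqrt{1-x}\Big].\tag{7}
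$$

*The density $\langle X\rangle/N$ of empty TM sites tends to the minimizer $x$.*

From here on $x$ is this minimizer and $y=1-x$. For $\Delta\ge\Delta_c=\sqrt2\,\tau$ we have $x=0$ and $e_*=0$. For $\Delta<\Delta_c$,

$$
\frac\Delta\tau=\frac{2-3x}{\sqrt{2y}},\qquad e_*=-\frac{\tau x^2}{\sqrt{2y}},\qquad
\Gamma\equiv\tau\sqrt{y/2}=\frac{\Delta+\sqrt{\Delta^2+6\tau^2}}6.\tag{8}
$$

Thus there is a continuous charge transfer transition, with $x\simeq(\Delta_c-\Delta)/\Delta_c$ near $\Delta_c$. A Hartree treatment misses it completely. At $V=\infty$ it forces $\langle n_i\rangle\langle n_l\rangle=0$, and hence gives no hybridization energy.

Equation (6) suggests this solution. For a stationary homogeneous state with one hole per site, it reduces to $K''=RK$ and $(\ln R)''=R$ as functions of $s=|I|$. These equations are solved by

$$
K(s)=\frac{x}{1+\Gamma s},\qquad R(s)=\frac{2\Gamma^2}{(1+\Gamma s)^2}.\tag{9}
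$$

The sharp oxygen level thereby becomes a continuous bath with density $\propto e^{-\omega/\Gamma}$. Appendix B uses Eq. (9) as a trial solution and proves a matching lower bound.

We turn to the spectrum of the lattice model. The numbers of doubly occupied TM and oxygen sites are conserved, and we choose a ground state $\Psi$ in which they are sharp. The density of states for removing a 3d hole, measured from the oxygen level, is

$$
A(\omega)=\frac1N\sum_{i\sigma}\langle\Psi|d^\dagger_{i\sigma}\,\delta(\omega-H+E-\varepsilon_p)\,d_{i\sigma}|\Psi\rangle .
$$

**Theorem 3.** *Under the assumptions of Theorem 2 the following hold, with convergence of $A$ meant as weak convergence of measures.*

*(a) For $\Delta>\Delta_c$, with $\Omega=\sqrt{\Delta^2-2\tau^2}$ and $c=(\Delta-\Omega)/(\Delta+\Omega)$,*

$$
A(\omega)\to(1-c)^2\sum_{k\ge1}k\,c^{k-1}\,\delta(\omega-k\Omega).\tag{10}
$$

*(b) For $\Delta\le\Delta_c$, the weight, mean and variance of $A$ tend to $y$, $2\Gamma$ and $2\Gamma^2$.*

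*(c) For $\Delta\le\Delta_c$, suppose that*

$$
N^{-1}\sum_i\langle(\bar v_i-x)^2\rangle\to0.\tag{11}
$$

*Then*

$$
A(\omega)\to\frac{2\omega}{\tau^2}\,e^{-\omega/\Gamma}\qquad(\omega\ge0).\tag{12}
$$

*Condition (11) holds on every lattice at $\Delta=\Delta_c$. It holds for all $\Delta$ if the nontrivial adjacency eigenvalues of the graph are $o(z)$ in modulus.*

The last class contains the nonbipartite Ramanujan graphs of large girth [17]. These are finite versions of the Bethe lattice used for the calculations of Ref. [9]. On the hypercubic lattice with $\Delta<\Delta_c$ we have not proved condition (11), which excludes density modulations. The finite width in (b) does not depend on it.

The spectrum has a simple origin. Removing a hole frees the adjacent oxygens. Neighboring holes move onto them and free further oxygens, so that a tree grows. Above $\Delta_c$ the tree is bound and has discrete levels. Their spacing $\Omega$ closes as $(\Delta-\Delta_c)^{1/2}$, and the lines merge into the continuum (12).

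## IV. Conclusions

The obstruction to a uniform scaling of the perovskite lattice disappears once the TM–O repulsion is kept. The Hamiltonian (1) then has an exact limit $D\to\infty$ in which $U_{pd}$ is fully dynamical. For infinite repulsion the limit is solvable, and it has a quantum phase transition and a 3d continuum of finite width.

This width comes from incoherent charge fluctuations. We do not obtain a dispersive quasiparticle band. For finite $V$ we have proved convergence of the energy, but not of the spectrum, and we have not determined which pattern maximizes $\mathcal F$.

## Appendix A: Proof of Theorem 1

Constants $C$ depend only on the couplings, and on a subscript if one is shown.

### 1. Oxygen occupation

Let $U_p=0$ and let $\Psi$ be a ground state. For $l=\{i,j\}$ the pull-through identity $(H-E)p_l\Psi=[H,p_l]\Psi$ reads

$$
(H-E+\varepsilon_p+Vn_i+Vn_j)\,p_l\Psi=\tau z^{-1/2}(g_{il}d_i+g_{jl}d_j)\Psi.\tag{A1}
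$$

For a product of $r$ distinct oxygen operators, the operator on the left is at least $r\varepsilon_p$, and the right side has $r$ terms. By induction,

$$
\|p_1\cdots p_r\Psi\|\le\big(\sqrt2\,\tau/\varepsilon_p\sqrt z\big)^r.\tag{A2}
$$

Taking $r=2$ shows that $U_p$ raises $E$ by at most $CN/z$. We therefore keep $U_p=0$.

### 2. Charge transfer between cells is negligible

Orient each bond $l=(i,j)$ and add a second mode $q_{l\sigma}$ with the same diagonal energy as $p_{l\sigma}$. Let $H_\theta$ be the Hamiltonian in which $i$ hybridizes with $p_l$, and $j$ with $\cos\theta\,p_l+\sin\theta\,q_l$. The bound (A2) holds for every $\theta$.

At $\theta=0$ the new modes are decoupled and have positive energy, so the lowest eigenvalue is $E$. In $H_s\equiv H_{\pi/2}$ each TM site has $z$ private oxygen modes. The number $N_{i\sigma}$ of spin $\sigma$ holes on the site and its private modes is conserved.

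We need a propagation bound that is uniform in $D$. Its proof adapts the self-avoiding path expansion of Chen and Lucas [18]. Write $d^\sharp$ for $d$ or $d^\dagger$.

**Lemma 1.** *For $k\ne j$ and $|t|\le T$, the dynamics of $H_\theta$ satisfies $\|\{d^\sharp_{k\sigma},d^\sharp_{j\sigma'}(t)\}\|\le C_Tz^{-1/2}$.*

*Proof.* Call the hopping and $V$ terms between a site $k$ and an adjacent oxygen $l$ the coupling $(k,l)$. Fix $Y=d^\sharp_{j\sigma'}$. Let $\ell_k(t)$ be the supremum of $\|\{d_{k\sigma}^\sharp,Y(s)\}\|$ over $\sigma$, $\sharp$, $|s|\le t$, and all Hamiltonians obtained from $H_\theta$ by deleting couplings. Then $\ell_j\le2$.

For $k\neq j$ take one such Hamiltonian. Let $Y'(s)$ be the evolution after deleting also all couplings at $k$. Since $Y'$ anticommutes with $d_k^\sharp$, Duhamel's formula gives

$$
\|\{d_k^\sharp,Y(s)\}\|\le C\sum_{l=\{k,m\}}\Big|\int_0^s\!dr\,\big(z^{-1/2}\|\{p_l^\sharp,Y'(r)\}\|+\|[n_l,Y'(r)]\|\big)\Big|,
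$$

with a maximum over the modes on $l$ understood.

Deleting $(m,l)$ as well isolates the oxygen $l$. A second use of Duhamel's formula therefore gives $\|\{p_l^\sharp,Y'(r)\}\|\le C_T\ell_m(|r|)$. Next, $\|[n_l,Y'(r)]\|=\|[n_l(-r),Y]\|$ vanishes at $r=0$, and $\dot n_l$ is $z^{-1/2}$ times a bilinear in $d_m^\sharp$ and the modes on $l$. Hence $\|[n_l,Y'(r)]\|\le C_Tz^{-1/2}\ell_m(|r|)$. Altogether,

$$
\ell_k(t)\le2\delta_{kj}+C_Tz^{-1/2}\sum_{m\sim k}\int_0^t\ell_m(r)\,dr .
$$

Iteration yields $\ell_k(t)\le2(e^{\kappa\mathsf A})_{kj}$, where $\mathsf A$ is the adjacency matrix and $\kappa=C_Tt/\sqrt z$. This kernel is a product of $D$ kernels of rings. Their diagonal entries are at most $1+C_T\kappa^2$, and their other entries are at most $C_T\kappa$. Since $D\kappa^2$ is bounded, the lemma follows. ∎

The mode $b_l=-\sin\theta\,p_l+\cos\theta\,q_l$ does not hybridize with $j$. By the analogue of (A1),

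$$
b_l\Psi=-g_{il}\sin\theta\,\tau z^{-1/2}\mathcal R_ld_i\Psi,\qquad\mathcal R_l=(H_\theta-E_\theta+\varepsilon_p+Vn_i+Vn_j)^{-1}.
$$

The Hellmann–Feynman theorem then gives, for almost every $\theta$,

$$
\Big|\frac{dE_\theta}{d\theta}\Big|\le\frac{2\tau^2}z\Big|\sum_{l=(i,j),\sigma}g_{il}g_{jl}\langle d^\dagger_{j\sigma}\mathcal R_ld_{i\sigma}\rangle\Big|.\tag{A3}
$$

By Pólya's criterion, $(|\omega|+\varepsilon_p)^{-1}=\int f(t)e^{i\omega t}dt$ with $f$ integrable. Thus

$$
\langle d_j^\dagger\mathcal R_ld_i\rangle=\int dt\,f(t)\,\langle d_j^\dagger u_{ij}(t)d_i(t)\rangle,\qquad u_{ij}(t)=e^{it(H_\theta+Vn_i+Vn_j)}e^{-itH_\theta}.
$$

The unitary $u_{ij}$ solves $\dot u=iu\,V(n_i(t)+n_j(t))$. Define $u_i$ in the same way with $n_i$ alone.

Lemma 1 gives $\|u_{ij}-u_ju_i\|\le C_tz^{-1/2}$. It also shows that the operators $O_j=u_j^\dagger d_j$ satisfy $\|\{O_j,O_k^\dagger\}\|\le C_tz^{-1/2}$ for $j\ne k$. Since $\|O\|^2\le\|\{O,O^\dagger\}\|$, any sum over neighbors of $i$ obeys

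$$
\Big\|z^{-1}\sum_j\pm O_j\Big\|\le C_tz^{-1/4}.
$$

For fixed $t$, the contribution of each site $i$ to (A3) therefore tends to zero, and it is bounded uniformly in $t$. By dominated convergence, the lowest eigenvalue $E_s$ of $H_s$ satisfies $E_s-E=o(N)$, uniformly in $L$.

### 3. At most one hole per cell and spin

Among the ground states of $H_s$ with definite $N_{i\sigma}$, choose one with the fewest holes. Suppose that some $N_{i\sigma}=k\ge2$. Write $\Psi=d_{i\sigma}^\dagger\xi+\Psi_0$, where the orbital $d_{i\sigma}$ is empty in $\xi$ and $\Psi_0$. Put $\rho=\|\xi\|^2$.

Regard $\Psi_0$, which is antisymmetric in $k$ oxygen holes, as a vector in $\mathbb C^z\otimes\wedge^{k-1}\mathbb C^z\otimes(\text{rest})$. Form $|d\rangle\otimes\xi+\Psi_0$ and trace out $\wedge^{k-1}\mathbb C^z$. This gives a normalized mixed state with $N_{i\sigma}=1$.

The hopping energy of $(i,\sigma)$ in $\Psi$ is $-2\tau\,{\rm Re}\langle\xi,P\Psi_0\rangle$, where $P=z^{-1/2}\sum_lg_{il}p_l$ runs over the private modes and has norm one. Its modulus is at most $2\tau\sqrt{\rho(1-\rho)}$, and the construction multiplies it by $k^{-1/2}$. The discarded holes carried a diagonal energy of at least $(k-1)(\varepsilon_p+V\rho)$. All other terms are unchanged. Now

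$$
\frac{1-k^{-1/2}}{k-1}\le\frac1{2+\sqrt2},\qquad\varepsilon_p+V\rho\ge2\sqrt{\varepsilon_p(\varepsilon_p+V)}\,\sqrt{\rho(1-\rho)} .
$$

By (4) the energy has not increased, which contradicts the choice of $\Psi$. Hence all $N_{i\sigma}\le1$.

In such a sector there is no exchange of fermions. After absorbing the signs $g_{il}$ into the private modes, $H_s$ has nonpositive off-diagonal elements, and we may take $\Psi\ge0$.

### 4. Path representation

Let $Z=\sum_c\langle c|e^{-\beta H_s}|c\rangle$, summed over the $4^N$ configurations with empty oxygens. Expand in the hopping and sum over the bond visited in each excursion. This gives

$$
Z=\int\prod_iw(d\gamma_i)\prod_i\prod_{I\in\gamma_i}\hat K_i(I),\qquad\hat K_i(I)=\frac1z\sum_{j\sim i}\chi_I(\gamma_j).\tag{A4}
$$

Clearly $Z\le4^Ne^{-\beta E_s}$.

For the converse, let $c_0$ be the configuration with empty oxygens in the sector of $\Psi$. Let $c$ be one in this sector with $r\le2N$ oxygen holes. Keeping only the paths in which each of these holes hops once, and then using (A2), we find

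$$
\langle c|e^{-H_s}|c_0\rangle\ge e^{-CN}(\tau/\sqrt z)^r\ge e^{-C'N}\Psi(c).
$$

Multiplying by $\Psi(c)$ and summing gives $e^{-E_s}\Psi(c_0)\ge e^{-C'N}$. Since $E_s\ge-CN$, it follows that $Z\ge e^{-\beta E_s}\Psi(c_0)^2\ge e^{-\beta E_s-C''N}$. Therefore $|\ln Z+\beta E_s|\le CN$.

### 5. The mean field limit

We show that $\ln Z=\sup\mathcal F+o(N)$ at fixed $\beta$. Three facts are used.

- The functions $I\mapsto\chi_I$ lie in $[e^{-2V\beta},1]$ and are $2V$-Lipschitz in each endpoint.
- Suppose a random function of $I$ has mean Lipschitz constant at most $2V$ and pointwise variance at most $1/n$. Then it is within $\eta(n)$ of its mean in expected supremum norm, where $\eta(n)\to0$. This follows by testing on a finite grid.
- The number $M(\gamma)$ of excursions has all exponential moments under the finite measure $w$.

*Lower bound.* We may restrict to $\nu$ with $\mathcal F[\nu]\ge0$, because the path without holes gives $\mathcal F=0$. Then $\sum_i{\rm Ent}(\nu_i|w)\le0$, and the entropy inequality gives $\sum_i\langle M\rangle_{\nu_i}\le C_\beta N$. Use $\otimes_i\nu_i$ in the Gibbs variational principle for (A4). Under this measure $\hat K_i$ is independent of $\gamma_i$ and has mean $K_i$. Hence $\ln Z\ge\mathcal F[\nu]-C_\beta N\eta(z)$.

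*Upper bound.* We condition on a random sample of sites, a device familiar from classical mean field theory [19]. Let $\mathsf P$ be the normalized measure in (A4), so that

$$
\ln Z=-{\rm Ent}(\mathsf P|w^N)+\mathbb E\sum_i\sum_{I\in\gamma_i}\ln\hat K_i(I).
$$

Put each site independently into a set $S$ with probability $\epsilon$. For $i\notin S$, let $\nu_i$ be the conditional law of $\gamma_i$ given $S$ and $\gamma_S$. For $i\in S$, let $\nu_i$ be the point mass on the path without holes. The chain rule and superadditivity of relative entropy give

$$
{\rm Ent}(\mathsf P|w^N)\ge\mathbb E\sum_i{\rm Ent}(\nu_i|w)-C_\beta\epsilon N.
$$

The function $(\epsilon z)^{-1}\sum_{j\sim i,\,j\in S}\chi_I(\gamma_j)$ is determined by the sample, and it is within $\eta(\epsilon z)$ of $\hat K_i$ in mean. So $\hat K_i$ is within $2\eta(\epsilon z)$ of its conditional expectation. The latter differs from $K_i[\nu]$ by at most $\epsilon$ in mean.

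Drop the nonpositive terms $\ln\hat K_i$ with $i\in S$, and replace $\hat K_i$ by $K_i[\nu]$ in the others. For any $M_0$ this gives

$$
\ln Z\le\sup\mathcal F+C_\beta N\Big[\epsilon+M_0\big(2\eta(\epsilon z)+\epsilon\big)+N^{-1}\sum_i\mathbb E\,M(\gamma_i)1_{M(\gamma_i)>M_0}\Big].
$$

Since $Z\ge1$, we have ${\rm Ent}(\mathsf P|w^N)\le0$. For every $\lambda>0$ the last term in the bracket is then at most $\lambda^{-1}\ln\int e^{\lambda M1_{M>M_0}}dw$. Let $z\to\infty$, $\epsilon\to0$, $M_0\to\infty$ and $\lambda\to\infty$, in this order. Together with steps 1–4, this proves the first assertion of the theorem.

### 6. Maximizers and the limit

Sublevel sets of the entropy are weakly compact in $L^1(w)$, and $M$ is uniformly integrable on them. The $K_i$ converge uniformly along weakly convergent sequences. So $\mathcal F$ is upper semicontinuous and attains its supremum.

As a function of one $\nu_i$, it is $-{\rm Ent}(\nu_i|w)$ plus a concave term with gradient $\sum_{I\in\gamma}\ln K_i(I)+\int R_i\chi_I(\gamma)\,dI$. The Gibbs principle gives Eq. (6).

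To prove Eq. (5), take measures on a torus with parameters $D',L'$. For $D\gg D'$ and $L$ a multiple of $L'$, split the $D$ coordinates into $D'$ nearly equal groups and add within each group modulo $L'$. Pulling the measures back along this map changes each $K_i$ by $O(D'/D)$.

The limit $L\to\infty$ of $E/N$ exists by subadditivity. Its upper and lower limits as $D\to\infty$ are therefore both within $C/\beta$ of $-\sup_{D,L}\Phi_\beta$. Letting $\beta\to\infty$ completes the proof. ∎

## Appendix B: Proof of Theorem 2

On the constrained space, let $a_i$ be the projection of $z^{-1/2}\sum_{l\ni i,\sigma}g_{il}d_{i\sigma}^\dagger p_{l\sigma}$, and let $a=\sum_ia_i$. Thus $a_i$ acts only if exactly one hole is adjacent to $i$, and $a_i=h_ia_iv_i$.

Doubly occupied sites can neither form nor decay. Let $\mathcal D$ and $\mathcal D_p$ count them on the TM and oxygen sites. Then

$$
H=\varepsilon_p\mathcal N-\Delta N+H_0+(U-\Delta)\mathcal D+U_p\mathcal D_p,\qquad H_0=\Delta X-\tau(a+a^\dagger),
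$$

and the five terms of $H$ commute.

### 1. Lower bound

We prove, for all hole numbers, that

$$
H_0\ge N\big(e_*(\Delta)-9\tau z^{-1/4}\big).\tag{B1}
$$

Let $c_{i\sigma}=d_{i\sigma}h_i$ on the constrained space. Comparing the two orders of the hops gives

$$
a_ia_i^\dagger=h_i\bar v_i,\qquad[a_k,a_i^\dagger]=T_{ki}\quad(k\ne i).\tag{B2}
$$

Here $T_{ki}=\pm z^{-1}\sum_\sigma c_{k\sigma}^\dagger c_{i\sigma}$ for $k\sim i$, and $T_{ki}=0$ otherwise. Indeed, the two orders differ only when $k$ absorbs the hole which $i$ has just emitted. The $c_{i\sigma}$ of different sites anticommute, so $\|\sum_kT_{ki}\|\le2z^{-1/2}$.

Equation (B2) is a fermionic, finite density analogue of Hoffman's relation between growth and pruning of rooted trees [20].

**Lemma 2.** *Let $Q=\sum_ia_i^\dagger a_i$ and $W=\frac12\sum_iv_i\bar v_i$. Then $Q\le W+2Nz^{-1/4}$.*

*Proof.* $Q$ conserves the set $S$ of empty TM sites. Let $q(S)$ be its largest eigenvalue for given $S$, with normalized eigenvector $\psi$. Expand $\langle Q^2\rangle$ with (B2), and use

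$$
2|\langle a_ia_k\psi,a_ka_i\psi\rangle|\le\|a_ia_k\psi\|^2+\|a_ka_i\psi\|^2 .
$$

For $i\in S$ we have $\bar v_i=W(S)-W(S\setminus i)$. Hence

$$
q(S)^2\le\sum_{i\in S}\|a_i\psi\|^2\big[q(S\setminus i)+W(S)-W(S\setminus i)\big]+\Big|\sum_{k\sim i}\langle a_k\psi,T_{ki}a_i\psi\rangle\Big|.
$$

The last sum equals $z^{-1}\sum_{k\sim i,\sigma}\pm\langle P_{k\sigma}\psi,P_{i\sigma}\psi\rangle$. Here $P_{k\sigma}=c_{k\sigma}a_k$ is $z^{-1/2}\sum_{l\ni k}g_{kl}p_{l\sigma}$ times the projector on one hole adjacent to $k$.

There are no triangles, so different neighbors $k$ of $i$ involve disjoint oxygens. Their operators $P_{k\sigma}$ anticommute, and $\|\sum_{k\sim i}\pm P_{k\sigma}\|\le\sqrt z$. The last term is therefore at most $2N/\sqrt z$.

Put $r(S)=q(S)-W(S)$ and $r_n=\max_{|S|\le n}r(S)$, so that $r_0=0$. We have shown that $q(S)\,[r(S)-r_{n-1}]\le2N/\sqrt z$ for $|S|=n$. Since $q(S)\ge r(S)$, it follows that $r_n^2-r_{n-1}^2\le4N/\sqrt z$. Summing over $n\le N$ proves the lemma. ∎

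For an eigenvector of $H_0$, denote the expectations per site of $X$, $Q$, $W$ and ${\rm Re}\,a$ by $x'$, $Q'$, $W'$ and $\alpha$. We have $0=\langle[H_0,a]\rangle=-\Delta\langle a\rangle+\tau\langle[a,a^\dagger]\rangle$ and $\sum_ih_i\bar v_i\le X-2W$. Together with (B2), Lemma 2 and the Cauchy–Schwarz inequality, this gives

$$
\frac{\Delta\alpha}\tau+Q'+2W'\le x'+2z^{-1/2},\qquad Q'\le W'+2z^{-1/4},\qquad\alpha^2\le\frac{Q'}N\sum_i\langle h_i\rangle\le(1-x')Q'.\tag{B3}
$$

Consequently,

$$
\frac{\Delta\alpha}\tau+\frac{3\alpha^2}{1-x'}\le x'+6z^{-1/4}.\tag{B4}
$$

Let $e(\Delta)$ be the lowest eigenvalue of $H_0/N$, and suppose that $\delta=\sup_\Delta(e_*-e)>0$. Since $Q\le X$, (B3) gives $e\ge\Delta/2-\sqrt{\Delta^2/4+\tau^2}$. Also $e_*\le\min(0,\Delta)$. So the supremum is attained at a finite $\Delta$.

Take a ground state there. Its $x'$ is a supergradient of the concave function $e$, and hence of $e_*$, because $e_*-\delta$ touches $e$ from below. The bracket in Eq. (7) is strictly convex, so $e_*$ is differentiable with derivative $x$. Thus $x'=x$ and

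$$
\alpha=\alpha_*+\delta/2\tau,\qquad\alpha_*=x\sqrt{y/2}.
$$

If $x=0$ then $\alpha=0$, a contradiction. If $x>0$, Eq. (8) shows that the left side of (B4) equals $x$ at $\alpha_*$. It is convex in $\alpha$, with slope $(2+3x)/\sqrt{2y}\ge\sqrt2$ at that point. Hence $\delta\le6\sqrt2\,\tau z^{-1/4}$, which proves (B1).

### 2. Upper bound

In this part $x\in(0,1)$ is arbitrary, with $y=1-x$ and $\Gamma=\tau\sqrt{y/2}$. Fix a small $f>0$. For large $z$, the Lovász local lemma [21] gives a set $\Lambda_0$ in which every site has between $fz/2$ and $2fz$ neighbors. Then $fN/2\le|\Lambda_0|\le2fN$.

Let $c_0$ be the configuration with $\Lambda_0$ empty and one spin up hole on every other TM site. Its remaining holes sit on distinct bonds inside $\Lambda_0$, of which there are at least $f^2zN/8$.

Consider all configurations reached from $c_0$ by repeatedly moving a TM hole onto a bond that leads to an empty site. The moved holes form a forest with exactly one site of $\Lambda_0$ in each tree. A configuration therefore determines the origin of every hole.

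Define the basis vectors by applying the commuting operators $g_{il}p_l^\dagger d_i$ to $c_0$, and compress $H$ to their span. The repulsions vanish there. The only off-diagonal elements are these moves and their inverses, and all equal $-\tau/\sqrt z$.

So $\langle c_0|e^{-\beta(H-\varepsilon_p\mathcal N)}|c_0\rangle$ for the compression is given by (A4), with $\varepsilon_p=0$, $\varepsilon_d=-\Delta$, $V=\infty$, and the hole content fixed as in $c_0$. It is a lower bound for $e^{-\beta(E-\varepsilon_p\mathcal N)}$.

Let $m(s)=2x\Gamma^2(1+\Gamma s)^{-3}$ and $K(s)=x/(1+\Gamma s)$. Then

$$
\int_0^\infty m=x\Gamma,\qquad\int_s^\infty(s'-s)\,m(s')\,ds'=K(s).
$$

Consider a hole which starts on its TM site, leaves at rate $\lambda=x\Gamma/y$, and stays away for a time with density $m/(x\Gamma)$. By the renewal theorem, the probability $\pi(s)$ of being on the TM site tends to $y$. Let $\nu$ be this process conditioned to be on the TM site at time $\beta$:

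$$
\nu(d\gamma)=\pi(\beta)^{-1}e^{-\lambda\int n}\prod_{I\in\gamma}\frac{m(|I|)}y\,dI .
$$

Its intensity of excursions is $\pi(s)\pi(\beta-s')\,m(|I|)/(y\pi(\beta))$. This is bounded by a multiple of $m(|I|)$ and tends to $m(|I|)$ far from the endpoints. There also $\langle\chi_I\rangle_\nu\to K(|I|)$ and $\langle n\rangle_\nu\to y$.

Use independent copies of $\nu$ outside $\Lambda_0$ in the Gibbs principle. We have $\hat K_i\ge f/2$, its mean is at least $\langle\chi_I\rangle_\nu$, and its variance is at most $1/z$. Let $z\to\infty$ and then $\beta\to\infty$. Per site outside $\Lambda_0$ and per unit time, the logarithm of (A4) is at least

$$
(\Delta+\lambda)y+\int_0^\infty m\ln\frac{\tau^2yK}m\,ds=\Delta y+x\Gamma+2\int_0^\infty m\ln(1+\Gamma s)\,ds=\Delta y+2x\Gamma .
$$

Since $2x\Gamma=\sqrt2\,\tau x\sqrt y$, letting $f\to0$ and optimizing over $x$ proves Eq. (7).

Finally, apply (B1) at arbitrary $\Delta'$ to a ground state for $\Delta$. This shows that every limit point of $\langle X\rangle/N$ is a supergradient of $e_*$, and so equals the minimizer. ∎

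## Appendix C: Proof of Theorem 3

### 1. Structure of the ground state

The state $\Psi$ is an eigenvector of $H_0$ with eigenvalue $E_0=N(e_*+o(1))$. Therefore $x'\to x$ and $\alpha\to\alpha_*$.

For $x>0$, the inequalities (B3) now force $Q'\to x^2/2$, $W'\to x^2/2$ and $N^{-1}\sum_i\langle h_i\rangle\to y$. For $x=0$ the first two limits follow from $Q\le X$ and $W\le X$. The third follows because $U-\Delta\ge0$ must be examined separately, which we now do.

If $U>\Delta$, Eq. (7) and (B1) give $\mathcal D=o(N)$ directly. If $U=\Delta$, doubly occupied TM sites cost no energy relative to oxygen holes, and for $x=0$ they are degenerate with the states we describe. **In Theorem 3 we therefore take $U>\Delta$ when $\Delta\ge\Delta_c$.**

In all cases covered, $\mathcal D=o(N)$. With $u=x/\sqrt{2y}$ and $\xi_i=(a_i-uh_i)\Psi$ we obtain

$$
N^{-1}\sum_i\|\xi_i\|^2=Q'-2u\alpha+u^2N^{-1}\sum_i\langle h_i\rangle\to0.\tag{C1}
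$$

Put $\tilde\Delta=\Delta+\tau u$. It equals $\Delta$ for $\Delta\ge\Delta_c$ and $2\Gamma$ for $\Delta\le\Delta_c$.

Condition (11) is immediate for $x=0$. Under the eigenvalue assumption, $\bar v_i-X/N$ is small in mean square in every configuration, and $W/N=X^2/2N^2+o(1)$. Then $W'\to x^2/2$ implies that $X/N$ has vanishing variance, which gives (11).

The part of $d_{i\sigma}\Psi$ coming from doubly occupied sites has vanishing weight. Its first two moments vanish too, because the hopping commutes with $d_{i\sigma}n_{i,-\sigma}$ up to the term $a_i^\dagger d_{i\sigma}n_{i,-\sigma}$, and $\|a_i\|\le1$. On the remaining part, $H-E+\varepsilon_p$ acts as $H_0-E_0$.

### 2. Tree states

Let $T$ be a subtree of the lattice with $n$ sites and root $i$. Orient its bonds $l=(j,k)$ toward the root, and define

$$
B_T=z^{-(n-1)/2}\,d_{i\sigma}\prod_{l=(j,k)\in T}\Big(\sum_{\sigma'}g_{jl}\,p^\dagger_{l\sigma'}d_{j\sigma'}\Big)\prod_{j\in T}h_j .
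$$

In the range of $B_T$, the tree $T$ is exactly the connected cluster of occupied bonds containing $i$. Different trees with the same root thus have orthogonal ranges. Moreover $\|B_T\|^2\le z^{-(n-1)}$, and at most $C_nz^{n-1}$ rooted trees contain a given site.

Hops that do not touch $T$ commute with $B_T$. Listing the other hops, and using $B_Ta_j\Psi=uB_T\Psi+B_T\xi_j$ for $j\in T$, gives

$$
(H_0-E_0)B_T\Psi=n\tilde\Delta B_T\Psi-\tau\sum_{T'}B_{T'}\Psi-\frac\tau z\sum_{j}B_{T-j}h_j\Psi-\tau a_iB_T\Psi+\tau\sum_{j\in T}B_T\xi_j.\tag{C2}
$$

Here $T'$ runs over the trees obtained by adding one leaf. In the second sum $j$ runs over the leaves other than the root.

Let ${\rm ext}(T)$ be the number of orders in which $T$ can be grown from its root. Define

$$
\phi_n^{i\sigma}=\sum_{|T|=n}{\rm ext}(T)\,B_T\Psi,
$$

and measure such families in the norm $\|\phi\|^2=N^{-1}\sum_{i\sigma}\|\phi^{i\sigma}\|^2$. We sum (C2) with these weights and treat its terms in turn.

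*Growth.* The added leaves give $\phi_{n+1}$.

*Pruning.* For a tree $T$ with $n-1$ sites, the leaves attached at $k\in T$ produce the factor $\bar h_k+O(n/z)$. By (11), orthogonality and the count of trees, we may replace $\bar h_k$ by $y$. A new leaf can be inserted anywhere after its parent in the order of growth, so

$$
\sum_{k\in T}{\rm ext}(T+\text{leaf at }k)=\binom n2{\rm ext}(T).
$$

The pruned leaves therefore give $y\binom n2\phi_{n-1}+o(1)$.

*The vectors $\xi_j$.* These give $o(1)$, by (C1), orthogonality and the count of trees.

*The root.* The term $a_iB_T$ is nonzero only if the root has exactly one child $j$. Its sum is $z^{-1}\sum_{\sigma'}d^\dagger_{i\sigma'}G\,d_{i\sigma}h_i\Psi$, where

$$
G=\sum_{j\sim i}\sum_T\pm\,{\rm ext}(T)B_T .
$$

Here $T$ has root $j$ with spin $\sigma'$, has $n'=n-1$ sites, and avoids $i$. We bound $\|G\|^2\le\|\{G,G^\dagger\}\|$. Disjoint trees contribute zero to the anticommutator.

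For overlapping trees, $B_T^\dagger B_{T'}$ vanishes unless $T$ and $T'$ coincide as unrooted trees. These terms total $O(z)$.

For the other order, fix $T$. If a root $j'$ is not in $T$, only $O(z^{n'-2})$ trees with this root meet $T$. By orthogonality their sum has norm $O(z^{-1/2})$. The sum of $B_{T'}$ over all roots and all overlapping $T'$ therefore has norm $O(z^{1/2})$. For a fixed root $j$, orthogonality and Cauchy–Schwarz give $\sum_T\|B_T^\dagger\psi\|\le C_n\|\psi\|$. Summing over $j$ gives $O(z^{3/2})$.

Thus $\|G\|=O(z^{3/4})$, and the root term tends to zero. We conclude that

$$
(H_0-E_0)\phi_n=n\tilde\Delta\,\phi_n-\tau\phi_{n+1}-\tau y\binom n2\phi_{n-1}+o(1).\tag{C3}
$$

### 3. The spectral measure

For $n=1$ there is no pruning term, so (C3) holds without condition (11). The $\phi_n$ are mutually orthogonal, and

$$
\|\phi_1\|^2\to y,\qquad\|\phi_2\|^2=N^{-1}\sum_i\langle h_i\bar h_i\rangle\to1-2x+x^2=y^2 .
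$$

Hence $A$ has limiting weight $y$, mean $\tilde\Delta$ and variance $\tau^2y$. This proves (b).

Now assume (11). Symmetry of $H_0$ and (C3) give $\|\phi_{n+1}\|^2=y\binom{n+1}2\|\phi_n\|^2+o(1)$. On the normalized vectors, $H_0-E_0$ therefore acts asymptotically as the Jacobi matrix

$$
J_{nn}=n\tilde\Delta,\qquad J_{n,n+1}=-\tau\sqrt{y\,n(n+1)/2}\qquad(n\ge1).
$$

By Carleman's criterion, $J$ is essentially self-adjoint on finite sequences. For nonreal $\zeta$, we can thus approximate the first basis vector by $(J-\zeta)b$ with $b$ a finite sequence. Applying (C3) to $b$ shows that the Stieltjes transform of $A$ converges to $y\,[(J-\zeta)^{-1}]_{11}$.

For $\Delta>\Delta_c$, $J$ is the recurrence matrix of the Meixner polynomials with weight $kc^{k-1}$ at the points $k\Omega$. For $\Delta\le\Delta_c$, it is that of the Laguerre polynomials with weight $\omega e^{-\omega/\Gamma}$ [22]. Since $y/\Gamma^2=2/\tau^2$, this gives Eqs. (10) and (12). ∎
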